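\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\Cm}{C_{\mathfrak{m}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\textbf{Extremal Cylinder Configurations:\\[.2cm] Global Maximality of $O_6$}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip .4cm
\hfill{\sf A threefold cord is not quickly broken.}

\vskip .2cm
\hfill{\it Ecclesiastes}

\begin{abstract}\noindent
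Ogievetsky and Shlosman proved that the configuration $O_6$ of six unit cylinders touching the unit sphere is a sharp local maximum of the distance function. We prove that it is the unique global maximum among all configurations linked in the same way. We also find all linking types of six pairwise skew cylinders of radius at least one. This implies their conjecture on the configuration $\Cm$ and its mirror image.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider six infinite non-overlapping circular cylinders touching the unit sphere $\mathbb{S}^2$. Each cylinder is represented by its generator tangent to the sphere, and $D$ denotes the smallest of the fifteen distances between these six lines. The largest common radius allowed by the lines is $D/(2-D)$. So the space $\mathcal{Z}$ of configurations of unit cylinders is given by $D\geq1$, and the space $\mathcal{Z}(>1)$ of configurations admitting a larger radius by $D>1$.

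\vskip .1cm
For example, the ring $C_6$ of six parallel cylinders has $D=1$. Ogievetsky and Shlosman \cite{OS} deformed it, inside $\mathcal{Z}$, into a configuration $\Cm$ of radius $(3+\sqrt{33})/8$, which is a local maximum of $D$ \cite{OS-C6}. Kuperberg's conjecture \cite{K} that there is no room for seven unit cylinders has recently been proved \cite{MR,G}. Upper bounds for the radius are given in \cite{G,MRS}. For six cylinders the best of them is $1.252$.

\vskip .1cm
The subject of this paper is Kuperberg's configuration $O_6$. It consists of three pairs of parallel lines with mutually orthogonal directions, touching the sphere at the vertices of a regular octahedron. Let $\widetilde D$ be the smallest of the twelve distances between lines from different pairs. The main theorem of \cite{OS-O6} says that, modulo rotations, $\widetilde D<1=\widetilde D(O_6)$ in some punctured neighborhood of $O_6$. The proof uses a second order expansion and does not specify the neighborhood. Away from $O_6$, the bound $D\leq 1$ was known along a curve of $\mathbb{A}_4$-symmetric configurations \cite{OS-PC}.

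\vskip .1cm
We replace closeness to $O_6$ by purely topological conditions.
\begin{itemize}
\item $O_6$ is the only maximum of $\widetilde D$ among all configurations which can be reached from it while the twelve pairs of lines stay skew (Theorem \ref{chamber}). In particular, each line may be turned independently, about any axis through the center, by any angle less than $30^\circ$.
\item $O_6$ is the only maximum of $D$ on a larger set, that of all configurations in which no two lines are linked alike with the other four (Theorem \ref{twinfree}). For $\widetilde D$ this extension is false.
\end{itemize}

The same method settles the question for every other way of linking six skew lines. Exactly seven linking types can be realized by unit cylinders (Theorem \ref{types}). As a consequence, $\mathcal{Z}(>1)$ has at least three connected components, and $\Cm$ and its mirror image lie in different ones (Theorem \ref{components}). The last assertion was conjectured in \cite{OS-O6}. We do not determine the exact number of components of $\mathcal{Z}$, nor whether $\Cm$ is the global maximum of $D$.

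\vskip .1cm
The starting point is that the distance between two skew tangent lines is a sum of two cosines. If it is at least $1$, neither cosine is negative, and this restricts the directions of the lines severely. No computer calculations are needed. Linking signs and their switching classes are standard in the topology of skew lines \cite{VV,BG}. They were applied to mutually touching cylinders in \cite{PP}.

\vskip .1cm
Section \ref{prelim} contains the notation and the statements. Theorem \ref{chamber} is proved in Section \ref{secchamber} and Theorem \ref{twinfree} in Section \ref{sectwins}. Section \ref{sectypes} treats the remaining linking types and the connected components.

\section{Preliminaries}\label{prelim}

\subsection{Configuration manifold}

Let $M$ be the manifold of lines tangent to $\mathbb{S}^2$. An oriented line $\ell_i\in M$ has a tangency point $x_i$ and a unit direction $\xi_i$. We put $\eta_i=x_i\times\xi_i$ and $[ijk]=\det[\xi_i,\xi_j,\xi_k]$. The \emph{linking sign} of two lines is
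\begin{equation}\label{sign}
s_{ij}=s_{ji}=\sgn\det[x_i-x_j,\xi_i,\xi_j]=\sgn(\eta_i\cdot\xi_j+\eta_j\cdot\xi_i)\ .
\end{equation}
It is non-zero exactly when the lines are skew. In that case
$$n_{ij}=-n_{ji}=s_{ij}\,\frac{\xi_i\times\xi_j}{\|\xi_i\times\xi_j\|}$$
is their common normal pointing from $\ell_j$ to $\ell_i$. Let $\phi_{ij}\in(-\pi,\pi]$ be the angle from $x_i$ to $n_{ij}$, counterclockwise about $\xi_i$. The distance between the lines is
\begin{equation}\label{dist}
d_{ij}=(x_i-x_j)\cdot n_{ij}=\cos\phi_{ij}+\cos\phi_{ji}\ .
\end{equation}
Since $d_{ij}>0$, we have $|\phi_{ij}|+|\phi_{ji}|<\pi$. In particular $\phi_{ij}$ is a continuous function of a skew pair. Moreover,
\begin{equation}\label{bounds}
d_{ij}\geq1\quad\Longrightarrow\quad|\phi_{ij}|\leq\frac\pi2\ \text{ and }\ |\phi_{ij}|+|\phi_{ji}|\leq\frac{2\pi}3\ .
\end{equation}

We regard the directions as points of a sphere. Let $t_{ij}$ be the unit tangent vector at $\xi_i$ of the shortest arc from $\xi_i$ to $\xi_j$. The quarter turn about $\xi_i$ takes $\eta_i$ to $x_i$ and $s_{ij}t_{ij}$ to $n_{ij}$. So $\phi_{ij}$ is also the angle from $\eta_i$ to $s_{ij}t_{ij}$, and
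\begin{equation}\label{det}
[ijk]=s_{ij}s_{ik}\,\|\xi_i\times\xi_j\|\,\|\xi_i\times\xi_k\|\,\sin(\phi_{ik}-\phi_{ij})\ .
\end{equation}
Reversing the orientation of $\ell_i$ changes the signs of $s_{ij}$ and $\phi_{ij}$, and preserves $n_{ij}$ and $\phi_{ji}$. The central reflection $(x,\xi)\mapsto(-x,\xi)$ of a configuration, which is our model of the mirror image, changes all signs $s_{ij}$ and preserves all angles $\phi_{ij}$.

\vskip .1cm
Two simple facts will be used repeatedly.
\begin{itemize}
\item[(F1)] If $d_{ij}\geq1$ and $|\phi_{ij}|=\pi/2$, then $x_j=n_{ji}$ by (\ref{dist}). Hence $\ell_i$ lies in the plane $x_j^\perp$ through the origin, and $\eta_i=\pm x_j$.
\item[(F2)] A tangent line orthogonal to a unit vector $n$ has a \emph{height} $x\cdot n\in[-1,1]$. The distance between two such lines, if they are skew, is the difference of their heights.
\end{itemize}

\subsection{Configuration $O_6$}

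Let $e_1,e_2,e_3$ be the standard basis, with indices taken modulo $3$. The configuration $O_6$ consists of the lines $\ell_j^\sigma$, $j=1,2,3$, $\sigma=\pm$, with
$$x_j^\sigma=-\sigma e_j\ ,\qquad\xi_j^\sigma=e_{j-1}\ .$$
We use $j^\sigma$ as the index of $\ell_j^\sigma$ and call $\{\ell_j^+,\ell_j^-\}$ the $j$-th pair. By (\ref{sign}),
\begin{equation}\label{signsO6}
s_{j^\sigma,(j+1)^\tau}=\tau\ .
\end{equation}
Consider the open subset of $M^6$ on which lines from different pairs are skew. We call its connected component $\mathcal{U}$ containing $O_6$ the \emph{chamber} of $O_6$.

\begin{theorem}\label{chamber}
For every $\m\in\mathcal{U}$ we have $\widetilde D(\m)\leq1$. Equality holds only if the lines of $\m$ form a rotated copy of $O_6$.
\end{theorem}

\begin{definition}
Two lines $\ell_i,\ell_j$ of a configuration are \emph{twins} if the products $s_{ik}s_{jk}$, $k\neq i,j$, are all $\geq0$ or all $\leq0$.
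\end{definition}

This does not depend on the orientations, and the absence of twins is an open condition. A configuration satisfying (\ref{signsO6}) has no twins. Indeed, for the lines $j^+,j^-$ the product is $+1$ at $k=(j+1)^\pm$ and $-1$ at $k=(j-1)^\pm$. For the lines $j^\sigma,(j+1)^\tau$ it equals $\sigma\rho$ at $k=(j-1)^\rho$.

\begin{theorem}\label{twinfree}
If $\m\in M^6$ has no twins, then $D(\m)\leq1$. Equality holds only if the lines of $\m$ form a rotated copy of $O_6$.
\end{theorem}

A cylinder of radius at least $1$ contains a unit cylinder with the same tangent generator. This gives the following statement.

\begin{corollary}
Let six non-overlapping cylinders of radii at least $1$, not necessarily equal, touch the unit sphere and have the linking signs (\ref{signsO6}). Then all radii equal $1$, and the cylinders form a rotated copy of $O_6$.
\end{corollary}

\subsection{Connected components}

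A configuration is \emph{skew} if all its lines are pairwise skew. Its \emph{graph} has the oriented lines as vertices and the pairs with $s_{ij}=-1$ as edges. The \emph{type} of the configuration is this graph, considered up to renumbering and reorientation of the lines. The sign $s_{ij}s_{jk}s_{ki}$ of a triple does not depend on the orientations.

\vskip .1cm
We write $K_q$ for the complete graph and $P_q$ for the path on $q$ vertices. Sums are disjoint unions, and isolated vertices are omitted. The mirror image of a type $G$ is denoted by $G^*$.

\begin{theorem}\label{types}
A skew configuration $\m\in M^6$ with $D(\m)\geq1$ has one of the seven types
$$2K_2\ ,\quad3K_2\ ,\quad(2K_2)^*\ ,\quad(3K_2)^*\ ,\quad P_3\ ,\quad K_3+K_2\ ,\quad P_3+K_2\ .$$
Each of these types contains configurations with $D>1$.
\end{theorem}

The numbers of negative triples in these types are $8,12,12,8,6,14,10$ respectively. Changing all signs and then reversing the three lines of $P_3$, one sees that $P_3^*=K_3+K_2$ and $(P_3+K_2)^*=P_3+K_2$.

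\begin{theorem}\label{components}
There is a locally constant surjective function $\kappa\colon\mathcal{Z}(>1)\to\{-1,0,1\}$ which is invariant under rotations and renumberings and changes sign under reflections. Moreover $\kappa(\Cm)\neq0$. Thus $\mathcal{Z}(>1)$ has at least three connected components, and $\Cm$ and its mirror image belong to different ones.
\end{theorem}

\section{Maximality of $O_6$ in its chamber}\label{secchamber}

\subsection{Three lines}

The determinant $[123]$ can change sign while three tangent lines stay skew. We construct an invariant which does not change sign, and which controls the determinant when the distances are at least $1$. For three pairwise skew oriented tangent lines put
$$A_1=s_{12}s_{13}(\phi_{13}-\phi_{12})\ ,$$
define $A_2$ and $A_3$ by cyclic permutation of the indices, and let
$$\chi=\max_iA_i+\min_iA_i\ .$$

\begin{lemma}\label{triple}
The continuous function $\chi$ never vanishes. If the three distances are at least $1$, then the numbers $A_i$ all lie in $[0,\pi]$ or all lie in $[-\pi,0]$.
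\end{lemma}

\begin{proof}
Reversing one line changes the signs of all three $A_i$. So we may assume that $s_{12}=s_{23}=s_{31}$ and, reversing all lines if necessary, that $[123]\geq0$. Then $A_i$ is congruent modulo $2\pi$ to the angle $a_i\in[0,\pi]$ of the spherical triangle $\xi_1\xi_2\xi_3$ at $\xi_i$. From $|\phi_{ij}|+|\phi_{ji}|<\pi$ we get
\begin{equation}\label{threepi}
|A_i|<2\pi\ ,\qquad|A_1|+|A_2|+|A_3|<3\pi\ .
\end{equation}

Let $[123]=0$. The triangle lies on a great circle, and its angles are either $0,0,\pi$ or $\pi,\pi,\pi$. The second case contradicts (\ref{threepi}). In the first case the $A_i$ are $0,0,\pm\pi$, and both assertions hold.

Let $[123]>0$. Then $0<a_i<\pi$, and $A_i$ is $a_i$ or $a_i-2\pi$. The triangle inequality for the polar triangle reads $a_i+a_j-a_k<\pi$. If both $A_i$ and $A_j$ were negative, the sum in (\ref{threepi}) would be at least $4\pi-a_i-a_j+a_k>3\pi$. So there are two possibilities. Either all $A_i$ lie in $(0,\pi)$, and $\chi>0$. Or one of them is less than $-\pi$ and the others lie in $(0,\pi)$, and $\chi<0$. If the distances are at least $1$, then $|A_i|\leq\pi$ by (\ref{bounds}), which rules out the second possibility.
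\end{proof}

\subsection{An identity}

Until the end of this section $\m\in\mathcal{U}$ and $\widetilde D(\m)\geq1$. We have to show that $\m$ is a copy of $O_6$.

\vskip .1cm
Transport the orientations along a path in $\mathcal{U}$ from $O_6$ to $\m$. The signs (\ref{signsO6}) are preserved. At $O_6$ each of the eight triples $(1^\sigma,2^\tau,3^\rho)$ has determinant $1$, so $\chi>0$ by (\ref{det}) and Lemma \ref{triple}. Hence $\chi>0$ at $\m$ too, and at $\m$ all numbers $A_i$ of these triples lie in $[0,\pi]$. By (\ref{det}),
\begin{equation}\label{eight}
\det[\xi_1^\sigma,\xi_2^\tau,\xi_3^\rho]\geq0\qquad\text{for all }\sigma,\tau,\rho\ .
\end{equation}
For $i=j^\sigma$ we have $A_i=\tau\sigma(\phi_{i,(j-1)^\rho}-\phi_{i,(j+1)^\tau})\geq0$. Taking $\tau=+$ and $\tau=-$ we obtain, for both values of $\rho$,
\begin{equation}\label{order}
-\frac\pi2\ \leq\ \sigma\phi_{i,(j+1)^+}\ \leq\ \sigma\phi_{i,(j-1)^\rho}\ \leq\ \sigma\phi_{i,(j+1)^-}\ \leq\ \frac\pi2\ .
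\end{equation}
Put
$$\theta_j^\sigma=\sigma(\phi_{i,(j+1)^-}-\phi_{i,(j+1)^+})\ ,\qquad N_j=\xi_j^-\times\xi_j^+\ ,\qquad c_j^\sigma=\sigma\,\xi_j^\sigma\cdot N_{j+1}\ .$$
By (\ref{order}), $\theta_j^\sigma\in[0,\pi]$. By (\ref{det}), $c_j^\sigma$ is a positive multiple of $\sin\theta_j^\sigma$, so $c_j^\sigma\geq0$. Now consider the vectors
$$q_j=N_{j+1}\times N_j=c_j^-\xi_j^++c_j^+\xi_j^-\ .$$
The first expression gives $\det[q_1,q_2,q_3]=-\det[N_1,N_2,N_3]^2$. Expanding the same determinant with the second expression, we arrive at
\begin{equation}\label{identity}
\det[N_1,N_2,N_3]^2+\sum_{\sigma,\tau,\rho}c_1^{-\sigma}c_2^{-\tau}c_3^{-\rho}\,\det[\xi_1^\sigma,\xi_2^\tau,\xi_3^\rho]=0\ .
\end{equation}
All nine terms are non-negative. Therefore each of them vanishes.

\subsection{Proof of Theorem \ref{chamber}}

\noindent{\bf Step 1.} \emph{There is $j$ with $c_j^+=c_j^-=0$.}

Suppose not. Then all $N_j$ are non-zero, so $\xi_j^+,\xi_j^-$ are independent and all $q_j$ are non-zero. Thus the $N_j$ are pairwise independent. They are coplanar by (\ref{identity}), so $q_1,q_2,q_3$ are parallel. If one of $c_j^\pm$ vanishes, then $q_j$ is parallel to a line of the $j$-th pair. This happens for at most one $j$, since lines from different pairs are skew.

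We may therefore assume that $c_2^\pm>0$, $c_3^\pm>0$ and $c_1^{-\sigma}>0$ for some $\sigma$. By (\ref{identity}), $\det[\xi_1^\sigma,\xi_2^\tau,\xi_3^\rho]=0$ for all $\tau,\rho$. The plane spanned by $\xi_1^\sigma$ and $\xi_2^+$ then contains $\xi_3^\pm$, and consequently $\xi_2^-$. So $N_2$ and $N_3$ are parallel, a contradiction.

\vskip .2cm
\noindent{\bf Step 2.} \emph{No angle $\theta_j^\sigma$ is zero.}

Let $\theta_j^\sigma=0$ and $i=j^\sigma$. By (\ref{order}), the four normals $n_{ik}$, with $k$ in the other two pairs, are equal to one vector $n$. These four lines have heights in $[-1,0]$ with respect to $n$. By (F2), one of the two pairs lies at height $0$ and the other at height $-1$.

Take $k=(j+1)^+$. In either case $n_{k,(j+2)^+}=n_{k,(j+2)^-}$, that is, $\theta_{j+1}^+=0$. By (\ref{order}) these two normals equal $n_{ki}=-n$. Hence the pair $j+1$ lies at height $-1$, and the pair $j+2$ at height $0$.

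The same reasoning, started from $\theta_{j+1}^+=0$ and the vector $-n$, shows that the pair $j+2$ has height $-1$ with respect to $-n$. This is a contradiction.

\vskip .2cm
\noindent{\bf Step 3.} \emph{If $c_j^+=c_j^-=0$, then $x_{j+1}^-=-x_{j+1}^+$, the $j$-th pair lies in the plane $(x_{j+1}^+)^\perp$, and $N_j=0$.}

Let $j=1$. By Step 2, $\theta_1^\pm=\pi$. So $|\phi_{1^\sigma,2^\tau}|=\pi/2$ and $n_{1^\sigma,2^+}=-n_{1^\sigma,2^-}$. The first two assertions now follow from (F1).

With respect to $n=x_2^+$ the lines of the first two pairs have heights $0,0,1,-1$. By (F2), no line of the third pair is orthogonal to $n$. Since $\xi_1^+\times\xi_2^+$ is a non-zero multiple of $n$, (\ref{eight}) shows that the non-zero numbers $\xi_3^+\cdot n$ and $\xi_3^-\cdot n$ have the same sign. The vector $N_1$ is also a multiple of $n$, and $c_3^\pm\geq0$ means that $\xi_3^-\cdot N_1\leq0\leq\xi_3^+\cdot N_1$. Therefore $N_1=0$.

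\vskip .2cm
The equality $N_j=0$ implies $c_{j-1}^\pm=0$. So by Step 1 the conclusions of Step 3 hold for all $j$. The vectors $x_1^+,x_2^+,x_3^+$ are then orthonormal, $x_j^-=-x_j^+$, and the lines of the $j$-th pair are parallel to $x_{j-1}^+$. Thus $\m$ is the image of $O_6$ under an orthogonal map. As $O_6$ is centrally symmetric, this map can be taken to be a rotation. \rule{0.5em}{0.5em}

\section{Configurations without twins}\label{sectwins}

\subsection{Positive configurations}

\begin{definition}
A skew configuration is \emph{positive} if any three of its directions are linearly independent and $|\phi_{ij}|<\pi/2$ for all $i\neq j$.
\end{definition}

The last condition says that $s_{ij}\,\eta_i\cdot\xi_j>0$, and it does not depend on the orientations. It implies that the flags $\mathbb{R}\xi_i\subset\eta_i^\perp$ have positive triple ratios in the sense of \cite{FG}, which explains the name.

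\begin{lemma}\label{perturb}
Every skew configuration with $D\geq1$ is a limit of positive configurations.
\end{lemma}

\begin{proof}
By (\ref{bounds}), $s_{ij}\,\eta_i\cdot\xi_j\geq0$. In the case of equality, $\ell_i\subset x_j^\perp$ and $\eta_i=\pm x_j$ by (F1). For a given $j$ there is at most one such $i$, because skew lines are not coplanar. Turn $\ell_j$ about the axis $\mathbb{R}\eta_j$, so that $\xi_j$ becomes $\xi_j\cos\delta_j+x_j\sin\delta_j$. For a small $\delta_j$ of the appropriate sign, all inequalities with this $j$ become strict. None of the vectors $\eta_i$ changes, so this can be done for all $j$ at once. A further small perturbation makes any three directions independent.
\end{proof}

\subsection{Five lines}

\begin{lemma}\label{five}
After a reorientation and possibly a reflection, the graph of a positive configuration of five lines consists of at most two edges, and these are disjoint.
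\end{lemma}

\begin{proof}
Five points of the projective plane, no three collinear, lie on a non-degenerate conic. So we can orient and number the lines in such a way that $\xi_0,\dots,\xi_4$ are consecutive vertices of a convex spherical pentagon. Indices are taken modulo $5$. The vectors $t_{i,i+1},\dots,t_{i,i+4}$ follow each other within an angle less than $\pi$, and $s_{ij}=\sgn(\eta_i\cdot t_{ij})$. Hence the $i$-th row $(s_{i,i+1},\dots,s_{i,i+4})$ has at most one change of sign.

As five is odd, two adjacent sides of the pentagon have equal signs. We may assume that $s_{01}=s_{04}=+$. Then the row $0$ is constant, and the rows $1,\dots,4$ are
$$(s_{12},s_{13},s_{14},+),\quad(s_{23},s_{24},+,s_{12}),\quad(s_{34},+,s_{13},s_{23}),\quad(+,s_{14},s_{24},s_{34}).$$
If $s_{13}=-$, the rows $1$ and $3$ give $s_{12}=s_{23}=-$, which the row $2$ forbids. So $s_{13}=+$, and symmetrically $s_{24}=+$. The row $1$ now gives $s_{14}=+$. Finally, by the rows $2$ and $3$, if $s_{23}=-$ then $s_{12}=s_{34}=+$.
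\end{proof}

\begin{corollary}\label{havetwins}
A skew configuration $\m\in M^6$ with $D(\m)\geq1$ has twins.
\end{corollary}

\begin{proof}
By Lemmas \ref{perturb} and \ref{five}, any five lines of $\m$ contain $0$, $3$ or $6$ triples of one of the two signs. In particular, they never contain exactly five negative triples.

Orient the lines so that $\ell_6$ is an isolated vertex of the graph. An induced subgraph $P_4$, together with $\ell_6$, would contain exactly five negative triples. So the graph on $\ell_1,\dots,\ell_5$ has no induced $P_4$. In a graph with at least two vertices and no induced $P_4$, some two vertices have the same neighbors among the remaining ones \cite{CLS}. The corresponding lines are twins.
\end{proof}

\subsection{Proof of Theorem \ref{twinfree}}

Let $\m$ have no twins and $D(\m)\geq1$. By Corollary \ref{havetwins}, two of its lines $\ell_i,\ell_j$ are parallel. Orient them equally. Since they are not twins, there is $k$ with $s_{ik}s_{jk}=-1$. Project along $\xi_i$. The image of $\ell_k$ is a line which separates the points $x_i,x_j$ of the unit circle and has distance at least $1$ from both. Hence $x_j=-x_i$ and $\ell_k\subset x_i^\perp$. All other points of the circle are at distance less than $1$ from this image, so no third line is parallel to $\xi_i$.

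\vskip .1cm
We claim that, for any two parallel lines of $\m$ with direction $\xi$ and tangency points $\pm x$,
\begin{itemize}
\item[($*$)] every line of $\m$ not parallel to $\xi$ lies either in the plane $x^\perp$ or in one of the planes tangent to $\mathbb{S}^2$ at $\pm x\times\xi$.
\end{itemize}
Indeed, if its projection along $\xi$ separates $x$ from $-x$, it lies in $x^\perp$ as above. Otherwise the distances from $\pm x$ to the projection are at least $1$, while their mean is the distance from the center, which is at most $1$. So both distances equal $1$, and ($*$) follows.

\vskip .1cm
Take coordinates with $\xi_i=e_1$ and $x_i=e_2$. A tangent plane contains at most one line of $\m$. The plane $e_2^\perp$ contains at most two, and two only if they are parallel. So by ($*$) the remaining four lines are a line through $e_3$, a line through $-e_3$, and two parallel lines in $e_2^\perp$ with some direction $\xi'$ and tangency points $\pm x'$.

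As $\xi'\neq\pm e_1$, the lines through $\pm e_3$ are not parallel to $\xi'$. They do not lie in the planes tangent at $\pm x'\times\xi'=\pm e_2$. By ($*$) they lie in $(x')^\perp$. Hence $x'=\pm e_1$, $\xi'=\pm e_3$, and the lines through $\pm e_3$ are parallel to $e_2$. This is $O_6$. \rule{0.5em}{0.5em}

\section{Linking types}\label{sectypes}

Let $\m$ be skew with $D(\m)\geq1$. By Corollary \ref{havetwins} it has twins $\ell_i,\ell_j$. Apply Lemmas \ref{perturb} and \ref{five} to the five lines other than $\ell_j$, and then orient $\ell_j$ so that $s_{jk}=s_{ik}$ for $k\neq i,j$. Up to reflection, the graph of $\m$ is obtained from a graph of Lemma \ref{five} by doubling a vertex, with or without an edge between the two copies. So it is one of
$$\varnothing\ ,\quad K_2\ ,\quad K_3\ ,\quad2K_2\ ,\quad3K_2\ ,\quad P_3\ ,\quad K_3+K_2\ ,\quad P_3+K_2\ ,$$
where $\varnothing$ is the graph without edges. To prove Theorem \ref{types} we exclude the first three graphs and realize the others.

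\subsection{Three forbidden types}

Put $\omega_{ij}=\phi_{ji}-\phi_{ij}=-\omega_{ji}$ and $\Omega=\max|\omega_{ij}|$. Suppose that $p\geq3$ lines of a positive configuration have all their linking signs equal. For each of them, the plane $\eta_i^\perp$ contains $\xi_i$ and has the other $p-1$ directions strictly on one side. So the directions are the vertices of a convex spherical polygon. Number them counterclockwise. The angle at $\xi_i$ is $\phi_{i,i-1}-\phi_{i,i+1}$, and therefore
\begin{equation}\label{polygon}
\omega_{12}+\omega_{23}+\dots+\omega_{p1}=(p-2)\pi+S\ ,
\end{equation}
where $S$ is the area of the polygon.

\begin{lemma}\label{four}
Let a positive configuration of four lines have the single edge $\{3,4\}$, and let $[123]$, $[124]$, $[134]$, $[234]$ be positive. Then $\omega_{12}+\omega_{43}\geq2\pi-2\Omega$.
\end{lemma}

\begin{proof}
Let $S_{ijk}$ be the area of the triangle $\xi_i\xi_j\xi_k$. The angles of $\xi_2\xi_3\xi_4$ are $\phi_{24}-\phi_{23}$, $\ \pi+\phi_{32}-\phi_{34}$ and $\pi+\phi_{43}-\phi_{42}$. So $\omega_{23}+\omega_{34}+\omega_{42}=S_{234}-\pi$. Subtracting this from (\ref{polygon}) for the triangle $\xi_1\xi_2\xi_3$, we get
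$$\omega_{12}+\omega_{43}+\omega_{31}+\omega_{24}=2\pi+S_{123}-S_{234}\ .$$
This proves the lemma when $S_{123}\geq S_{234}$.

By Euler's formula for the solid angle \cite{E}, if $[ijk]>0$ then $S_{ijk}/2\in(0,\pi)$ is the argument of the complex number
$$E_{ijk}=1+\xi_i\cdot\xi_j+\xi_j\cdot\xi_k+\xi_k\cdot\xi_i+\ii\,[ijk]\ .$$
Taking the scalar product of the relation $[234]\xi_1-[134]\xi_2+[124]\xi_3-[123]\xi_4=0$ with $\xi_2+\xi_3$, we find
$$\operatorname{Im}\bigl(E_{123}\overline{E_{234}}\bigr)=(1+\xi_2\cdot\xi_3)\,Q\ ,\qquad Q=[123]+[124]-[134]-[234]\ .$$
So the lemma holds when $Q\geq0$.

If $Q<0$, apply the central reflection, reverse $\ell_1$ and $\ell_2$, and list the lines in the order $4,3,1,2$. The only edge again joins the last two lines. The new directions are $\xi_4,\xi_3,-\xi_1,-\xi_2$, so the four determinants become $[134]$, $[234]$, $[124]$, $[123]$. Thus the hypotheses are preserved and $Q$ changes sign. The numbers $\omega_{12}$ and $\omega_{43}$ are interchanged, while for the other four pairs $|\phi_{ij}-\phi_{ji}|$ is replaced by $|\phi_{ij}+\phi_{ji}|$. This gives the inequality with $\Omega$ computed for the new configuration.

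To cover both cases, \emph{in this lemma and below $\Omega$ is taken as the maximum of $|\omega_{ij}|$ over all choices of orientations}, that is,
$$\Omega=\max_{i\neq j}\,\bigl(|\phi_{ij}|+|\phi_{ji}|\bigr)\ .$$
This number is the same for the two configurations.
\end{proof}

\begin{proposition}\label{forbidden}
A skew configuration of type $\varnothing$, $K_2$ or $K_3$ has $D<1$.
\end{proposition}

\begin{proof}
Consider first a positive configuration of one of these types. Its graph is complete on a set $B$ of $q\in\{0,2,3\}$ lines, and the set $A$ of the other $p=6-q$ lines consists of isolated vertices. Let $S$ be the area of the polygon formed by the directions of $A$. We claim that, for a suitable counterclockwise numbering $a_1,\dots,a_p$ of $A$,
\begin{equation}\label{fourpi}
4\pi+S\leq\omega_{a_1a_2}+5\Omega\ .
\end{equation}
For $q=0$ this follows from (\ref{polygon}). Let $q\geq2$.

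For distinct $a,a'\in A$ and distinct $b,b'\in B$ write $\alpha\xi_a+\alpha'\xi_{a'}+\beta\xi_b+\beta'\xi_{b'}=0$ with non-zero coefficients. The scalar products with $\eta_a,\eta_{a'},\eta_b,\eta_{b'}$ show that each of the triples
$$(\alpha',\beta,\beta')\ ,\quad(\alpha,\beta,\beta')\ ,\quad(\alpha,\alpha',-\beta')\ ,\quad(\alpha,\alpha',-\beta)$$
contains both signs. If $\alpha,\alpha'$ had the same sign, then $\beta,\beta'$ would have that sign too by the last two triples, contrary to the first. So $\alpha\alpha'<0$, and then $\beta\beta'<0$ by the first two triples. Consequently the sign of $[aa'b]$ does not depend on $b$, and the sign of $[bb'a]$ does not depend on $a$.

Fix $a\in A$ and $b\in B$. All linking signs in $A\cup\{b\}$ are positive. After reversing $\ell_a$, all linking signs in $B\cup\{a\}$ are negative. So we can number $A$ and $B$ in such a way that $\xi_{a_1},\dots,\xi_{a_p},\xi_b$ and $\xi_{b_1},\dots,\xi_{b_q},-\xi_a$ are counterclockwise convex polygons. By the previous paragraph, $[a_1a_pb]>0$ for all $b\in B$ and $[b_qb_1a]>0$ for all $a\in A$. Lemma \ref{four}, applied to $a_1,a_p,b_q,b_1$, gives
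$$\omega_{a_1a_p}+\omega_{b_1b_q}\geq2\pi-2\Omega\ .$$
On the other hand, (\ref{polygon}) for the polygons of $A$ and $B$ gives
$$\omega_{a_1a_p}\leq\omega_{a_1a_2}+(p-2)(\Omega-\pi)-S\ ,\qquad\omega_{b_1b_q}\leq\Omega+(q-2)(\Omega-\pi)\ ,$$
where the second inequality is trivial for $q=2$. Since $p+q=6$, (\ref{fourpi}) follows.

Now suppose that a skew configuration $\m$ of one of the three types has $D\geq1$. Approximate it by positive configurations, and pass to a subsequence along which the numbering in (\ref{fourpi}) is constant. At $\m$ we have $\Omega\leq2\pi/3$ by (\ref{bounds}). So (\ref{fourpi}) forces $S\to0$, and $\omega_{a_1a_2}=2\pi/3$ at $\m$. Since $S\to0$, the lines $a_1,a_2,a_3$ of $\m$ are orthogonal to one vector. By (F2) their heights are $-1,0,1$ in some order. Within this triple the angles $\phi$ are $0$ at the two outer lines and $\pm\pi/2$ at the middle one. Hence $|\omega_{a_1a_2}|\leq\pi/2$, a contradiction.
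\end{proof}

\subsection{Constructions}

As in \cite{MRS}, we use quaternions. A non-zero quaternion $g$ defines the oriented tangent line with $\xi=g\ii g^{-1}$, $\eta=g\jj g^{-1}$, $x=g\kk g^{-1}$. Let $\bar g_ig_j=w+a\ii+b\jj+c\kk$. For unit quaternions, $\eta_i\cdot\xi_j+\eta_j\cdot\xi_i=4ab$ and $\xi_i\cdot\xi_j=w^2+a^2-b^2-c^2$. Hence, for any normalization,
\begin{equation}\label{quat}
s_{ij}d_{ij}=\frac{2ab}{\sqrt{(w^2+a^2)(b^2+c^2)}}\ .
\end{equation}
We write $g=u+\jj v$ with $u,v\in\mathbb{C}=\mathbb{R}+\mathbb{R}\ii$. Then
$$w+a\ii=\bar u_iu_j+\bar v_iv_j\ ,\qquad b-c\ii=u_iv_j-v_iu_j\ .$$
Below, $\eps>0$ is a small parameter.

\paragraph{Types $2K_2$ and $3K_2$.}
We unlock the ring $C_6$ as in \cite{OS}, but without imposing symmetry. For $(u_k,v_k)=e^{\ii\vartheta_k}(1,\eps\bar z_k)$, formula (\ref{quat}) becomes
\begin{equation}\label{ring}
s_{ij}d_{ij}=2\sin\bigl(\vartheta_j-\vartheta_i+\arg(1+\eps^2z_i\bar z_j)\bigr)\cos\bigl(\arg(z_j-z_i)-\vartheta_i-\vartheta_j\bigr)\ .
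\end{equation}
Let $z_1,\dots,z_6$ be the closed hexagon with $z_{k+1}-z_k=l_ke^{(2k+1)\pi\ii/6}$, where
$$(l_1,\dots,l_6)=(-5,\ 17,\ -5,\ 12-\delta,\ \delta,\ 12-\delta)$$
and $\delta\neq0$ is small and fixed. This is an equilateral triangle of side $7$ with corners of signed sizes $-5,-5,\delta$ cut off. Its signed area is $F=\frac{\sqrt3}4(49-50-\delta^2)<0$, and
$$\sum_{k=1}^6\arg(1+\eps^2z_k\bar z_{k+1})=2|F|\eps^2+O(\eps^4)\ .$$
Set $\vartheta_{k+6}=\vartheta_k+\pi$, which gives the same oriented line. We can choose $\vartheta_k=k\pi/6+O(\eps^2)$ so that for all six pairs $(k,k+1)$ the argument of the sine in (\ref{ring}) is $\pi/6+|F|\eps^2/3+O(\eps^4)$. The cosine is $\sgn l_k+O(\eps^4)$. So $d_{k,k+1}>1$ and $s_{k,k+1}=\sgn l_k$.

For the other nine pairs we check that the limit of (\ref{ring}) as $\eps\to0$ exceeds $1$. By continuity it suffices to do so at $\delta=0$. For $(k,k+2)$ the limit is $\sqrt3\cos\arg(l_ke^{-\pi\ii/6}+l_{k+1}e^{\pi\ii/6})$. It exceeds $1$ when $|l_k-l_{k+1}|<\sqrt6\,(l_k+l_{k+1})$. This holds for all $k$, the closest case being $17<7\sqrt6$. For $(k,k+3)$, $k=1,2,3$, the limits are $2\cos\arg\zeta$ with $\zeta=12$ and $\zeta=(19\mp5\sqrt3\,\ii)/2$, and they exceed $1$ as well.

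So $D>1$, and the type is $2K_2$ for $\delta>0$ and $3K_2$ for $\delta<0$.

\paragraph{Types $K_3+K_2$ and $P_3+K_2$.}
A plane through the center splits $C_6$ into two triples of cylinders, which can be turned against each other about the normal of this plane (see \cite{OS}). We unlock the position in which the two triples are perpendicular.

Let $\lambda\in\{3/2,\,3/4\}$, $\mu=1-\lambda$ and $\vartheta=\pi/6+\eps^3$. Define a triple $T_\lambda$ by
$$(u_1,v_1)=(e^{-\ii\vartheta},-\eps\lambda)\ ,\quad(u_2,v_2)=(1,0)\ ,\quad(u_3,v_3)=(e^{\ii\vartheta},\eps\mu)\ .$$
By (\ref{quat}),
$$s_{12}d_{12}=2\sin\vartheta\ ,\qquad s_{23}d_{23}=2\sin\vartheta\,\sgn\mu\ ,\qquad s_{13}d_{13}\to\frac3{2\sqrt{1-\lambda\mu}}>1\ .$$
So the three distances exceed $1$. The graph of $T_{3/2}$ has one edge, and that of $T_{3/4}$ has none.

For the pair $(1,3)$ we have $w+a\ii=e^{2\ii\vartheta}-\eps^2\lambda\mu$ and $b=\eps\cos\vartheta$. The rotation given by $g_3\kk g_1^{-1}$ takes $\ell_1$ to $\ell_3$. Since $\bar g_1g_3\kk=-c+b\ii-a\jj+w\kk$, its axis is
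$$e=\frac{b\,\xi_1-a\,\eta_1+w\,x_1}{\sqrt{w^2+a^2+b^2}}=x_2+O(\eps)\ .$$
Regard $e$ as vertical. The tangency point of $\ell_1$ has height $h$, and $\ell_1$ has slope $\nu$, where
$$h=\frac12-\frac3{16}(1+4\lambda\mu)\,\eps^2+O(\eps^3)\ ,\qquad\nu=\frac{\sqrt3}2\,\eps+O(\eps^3)\ .$$
Also $\eta_1\cdot e<0$. Therefore each of the outer lines $\ell_1,\ell_3$ has the form
$$\{\,rf_1+tf_2+(H+\nu t)e\ :\ t\in\mathbb{R}\,\}\ ,\qquad H=h(1+\nu^2)\ ,\quad r=\sqrt{1-hH}\ ,$$
with horizontal orthonormal vectors $f_1,f_2$ such that $f_1\times f_2=-e$.

Take a second triple $T_{\lambda'}$, whose data are marked by primes. Rotate it so that $e'=e$ and the horizontal projections of the two middle lines are perpendicular. Then apply the central reflection to it. Its outer lines take the form $\{r'f_1'+t'f_2'-(H'+\nu't')e\}$, again with $f_1'\times f_2'=-e$. The five distances between the two triples which involve a middle line tend to $3/2$ or $2$.

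Consider an outer line of each triple. Their horizontal projections cross at the angle $\pi/2+O(\eps)$, at bounded values of $t$ and $t'$. If $r=r'$ then $t'=-t$, since the two tangent segments from a point to a circle are equal. In our case $r-r'=O(\eps^2)$, so $t+t'=O(\eps^2)$. The vertical gap at the crossing is
$$H+H'+\nu t+\nu't'=(h+h')(1+\nu^2)+O(\eps^3)\ .$$
A plane parallel to both lines has squared slope $2\nu^2+O(\eps^3)$. Dividing the gap by $\sqrt{1+2\nu^2+O(\eps^3)}$, we find that the distance is
$$h+h'+O(\eps^3)=1-\frac38\,(1+2\lambda\mu+2\lambda'\mu')\,\eps^2+O(\eps^3)\ .$$
Take $\lambda=3/2$. The bracket equals $-1/8$ for $\lambda'=3/4$ and $-2$ for $\lambda'=3/2$. In both cases $D>1$.

The nine linking signs between the triples are equal, and we make them positive by reversing one triple if necessary. The reflection has changed the signs inside the second triple. So the types are $K_3+K_2$ and $P_3+K_2$. The remaining three types are mirror images of those constructed, and Theorem \ref{types} is proved. \rule{0.5em}{0.5em}

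\vskip .3cm
\noindent{\bf Remarks.}

\vskip .1cm
\noindent{\bf 1.} Formula (\ref{quat}) gives the neighborhood mentioned in the Introduction. For lines from different pairs of $O_6$, the relative rotation matrix has zero diagonal. So $\bar g_ig_j=(\pm1\pm\ii\pm\jj\pm\kk)/2$ for unit $g_i,g_j$. This point of $\mathbb{S}^3$ is at distance $\pi/6$ from the set $ab=0$. Turning a line by less than $\pi/6$ moves its quaternion by less than $\pi/12$. Hence such turns of all six lines keep the configuration in $\mathcal{U}$.

\vskip .1cm
\noindent{\bf 2.} One cannot replace $D$ by $\widetilde D$ in Theorem \ref{twinfree}. Define $\ell_j^\sigma$ by $\vartheta=j\pi/3$ and $z=\sigma e^{\pi\ii/4}e^{2\pi j\ii/3}$. By (\ref{ring}), the signed distance between the lines $j^\sigma$ and $(j+1)^\tau$ tends to $\tau\sqrt{3/2}$ as $\eps\to0$. So (\ref{signsO6}) holds and there are no twins, but $\widetilde D>1$.

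\subsection{Proof of Theorem \ref{components}}

On skew configurations with $D>1$ put $\kappa=1$ for the types $2K_2$ and $3K_2$, $\kappa=-1$ for their mirror images, and $\kappa=0$ for the other three types. In the first four types there are exactly three pairs of twins, and they are disjoint. There $\kappa$ is the sign of any triple with one line from each of these pairs. In the types $P_3$ and $P_3+K_2$ the middle vertex of $P_3$ has no twin, so $K_3+K_2=P_3^*$ also has a line without a twin. Thus $\kappa$ is well defined, and $\kappa\neq0$ exactly when every line has a twin. We have to extend $\kappa$ to configurations with parallel lines.

\vskip .1cm
Let $D(\m)>1$, and orient parallel lines equally. If $\ell_i,\ell_j$ are parallel and $\ell_k$ is not parallel to them, then
\begin{equation}\label{notsep}
s_{ik}=s_{jk}\neq0\ ,
\end{equation}
since otherwise $\|x_i-x_j\|\geq d_{ik}+d_{jk}>2$.

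A class of parallel lines with direction $\xi$ can be \emph{twisted}: keep the points $x_i$ and replace the directions by $\xi\cos\delta+\eta_i\sin\delta$. For two lines of the class the determinant in (\ref{sign}) becomes $-\sin\delta\cos\delta\,\|x_i-x_j\|^2$, while $\|\xi_i\times\xi_j\|\sim|\delta|\,\|x_i-x_j\|$. So their distance tends to its original value as $\delta\to0$, and their linking sign is $-\sgn\delta$. Twisting all classes slightly preserves the inequality $D>1$. Hence skew configurations are dense in $\mathcal{Z}(>1)$.

\vskip .1cm
No class $A$ contains three or more lines. Indeed, by (\ref{notsep}) we could orient the other lines so that their linking signs with $A$ are all positive. Twist the other classes. There are at most three lines outside $A$, so the signs between them have a common value $s$, with at most one exception. If $s=-1$, reverse the lines of $A$. Finally, twist $A$ so that the signs inside it equal $s$. Up to reflection, we obtain the type $\varnothing$ or $K_2$ with $D>1$. This contradicts Proposition \ref{forbidden}.

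\vskip .1cm
So the parallel lines of $\m$ form disjoint pairs. Let $\m'$ and $\m''$ be skew configurations with $D>1$ close to $\m$. Their linking signs can differ only on these pairs, and by (\ref{notsep}) these pairs are twins. Suppose that $\kappa(\m')\neq0$. Then the parallel pairs of $\m$ are among the three pairs of twins of $\m'$. Changing signs inside these three pairs leaves them twins, and does not affect the triples with one line from each pair. Hence $\kappa(\m'')=\kappa(\m')$. By symmetry the same holds if $\kappa(\m'')\neq0$. Therefore $\kappa$ extends to a locally constant function on $\mathcal{Z}(>1)$.

\vskip .1cm
The symmetry properties of $\kappa$ are clear, and it is surjective by Theorem \ref{types}. The configuration $\Cm$ has twelve triples of one sign and eight of the other \cite[Section 2.3]{OS-O6}. The types with $\kappa=0$ have $6$, $14$ and $10$ negative triples. So $\kappa(\Cm)\neq0$. \rule{0.5em}{0.5em}

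\vskip .3cm
\noindent{\bf Remark.} It is also conjectured in \cite[Section 2.3]{OS-O6} that motions in $\mathcal{Z}$ can permute the cylinders of $\Cm$ only by its rotation group $\mathbb{D}_3$. This is not so. Move $\Cm$ to $C_6$, turn one half of the ring by $\pi$, and return. The result is a transposition of two cylinders, whereas $\mathbb{D}_3$ acts freely on the six cylinders.

\end{document}
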